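\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
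\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\rad}{\mathfrak{r}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Spectra of polynomials in elliptic random matrices\\ with two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the eigenvalues of an arbitrary noncommutative polynomial in independent elliptic random matrices whose entries have a finite variance. This class contains i.i.d.\ and Wigner matrices. Our only further assumption is that the product of two transposed entries has tail $o(t^{-2})$, which is automatic for i.i.d.\ matrices. We prove that, with probability tending to one, all eigenvalues lie close to the spectrum of the free limit, although the norms of the matrices may diverge. The tail condition is necessary, already for a single matrix. We also prove a conjecture of Bordenave, Chafa\"i and Garc\'ia-Zelada on the characteristic polynomial of an elliptic matrix. Our main tool is a martingale estimate for the Hilbert--Schmidt norm of the resolvent, along a path determined by the extraspectral Dyson equation of \cite{EKR}.
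\end{abstract}

{\bf AMS Subject Classification (2020):} \texttt{60B20}, \texttt{15B52}, \texttt{46L54}.

\section{Introduction}

The linear system $\partial_t u=(X-1)u$ is asymptotically stable exactly when all eigenvalues of $X$ have real part less than one. For a large random matrix $X\in\C^{N\times N}$ this cannot be read off from the limiting eigenvalue density. One eigenvalue away from its support, an {\it outlier}, may change the answer.

Whether outliers occur depends on the tails of the entries and on the symmetry of the matrix. Let the entries $x_{ij}$ be centered with variance $1/N$. A Wigner matrix has no outliers if $\sqrt N x_{12}$ has a finite fourth moment, and this is essentially necessary \cite{BY88}. For matrices with i.i.d.\ entries the same assumption was made in \cite{BY86}. It was reduced to $2+\eps$ moments for symmetric laws in \cite{BCCT}. Finally, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} showed that a finite variance suffices, even though $\|X\|$ may then diverge. Their method, which rests on the second moment of the characteristic polynomial, has been adapted to sparse matrices \cite{Cos}, finite rank perturbations \cite{Han24}, variance profiles \cite{HL} and self-normalized matrices \cite{FHH}.

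We consider two questions that, to our knowledge, have remained open. The first concerns {\it polynomials} $P(X_1,\dots,X_d)$ in independent random matrices. Here outliers have been excluded for GUE matrices by Haagerup and Thorbj{\o}rnsen \cite{HT}, for Wigner and i.i.d.\ matrices with four moments in \cite{And,BBCC}, and for general block models with all moments in \cite{AEKN}. Does the second moment phenomenon of \cite{BCG} extend to all polynomials, for instance to the commutator $X_1X_2-X_2X_1$?

The second question concerns {\it elliptic matrices}, in which $x_{ij}$ and $x_{ji}$ may be dependent. They interpolate between the i.i.d.\ and the Wigner case, and outliers were excluded under four moments by O'Rourke and Renfrew \cite{OR}. Which condition interpolates between two and four moments? Write $(\xi,\xi')=\sqrt N(x_{12},x_{21})$. The condition $\E|\xi\xi'|^2<\infty$ was proposed in \cite{BCG}. Fran\c{c}ois and Garc\'ia-Zelada \cite{FG} state it as a conjecture on the convergence of the characteristic polynomial and prove the Gaussian case.

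We answer both questions. In words, Theorem~\ref{thm:poly} says that for independent elliptic matrices of finite variance and every polynomial $P$ we have
\begin{equation}\label{eq:informal}
\spec P(X_1,\dots,X_d)\subset\spec P(\mathsf x_1,\dots,\mathsf x_d)+o(1)
\end{equation}
in probability, where the $\mathsf x_k$ are free elliptic operators, provided that $t^2\,\P(|\xi\xi'|>t)\to0$ for each of the matrices. This condition is necessary (Theorem~\ref{thm:single}). It is slightly weaker than the conjectured one, which turns out to be the exact condition for convergence of the characteristic polynomial (Theorem~\ref{thm:char}).

Neither of the existing approaches applies to \eqref{eq:informal}. The works \cite{HT,And,BBCC,AEKN,OR} bound the resolvent in operator norm. By Cauchy's formula, such a bound on a contour around the spectrum would bound the matrix itself, so it is false in our setting. On the other hand, a single entry of $X_k$ generally enters the characteristic polynomial of $P$ with a power larger than one. The second moment used in \cite{BCG} is then infinite.

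Our starting point is an idea of Erd\H{o}s, Kr\"uger and Renfrew \cite{EKR}, who studied the long time behavior of the linear system above when all moments are finite. They describe the resolvent $G$ outside the spectrum by a holomorphic equation, the {\it extraspectral Dyson equation}. Its side condition expresses that the resolvent product $\frac1N\tr GG^*$ has a finite limit. This product is a Hilbert--Schmidt norm, so it can stay bounded when the operator norm does not. We show that it suffices to exclude eigenvalues. We add rows and columns one at a time, move the spectral parameter as the Dyson equation dictates, and prove that the resolvent is almost a martingale in Hilbert--Schmidt norm.

\medskip
{\it Notations.} We write $M_L=\C^{L\times L}$, $\|\cdot\|$ for the operator norm and $\rad(\cdot)$ for the spectral radius. Elements of $M_L\otimes\C^{N\times N}$ are viewed as $N\times N$ matrices with entries in $M_L$, and we write $z$ for $z\otimes1$. The $i$-th column and row of a matrix $A$ are $A_{\cdot i}$ and $A_{i\cdot}$. The open disk of radius $\eps$ about the origin is $\mathbb D_\eps$.

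\section{Setup and main results}

Let $(\xi,\xi')\in\C^2$ and $\xi^0\in\C$ be random, with laws that do not depend on $N$. We call $X=(x_{ij})_{i,j=1}^N$ an {\it elliptic random matrix} if the pairs $\sqrt N(x_{ij},x_{ji})$, $i<j$, are copies of $(\xi,\xi')$, the $\sqrt Nx_{ii}$ are copies of $\xi^0$, and all these copies are independent. We use the following assumptions.
\begin{itemize}
\item[(A)] ({\it Two moments}) The variables $\xi,\xi',\xi^0$ are centered, $\E|\xi|^2=\E|\xi'|^2=1$ and $\E|\xi^0|^2<\infty$. We set $\varrho:=\E\,\xi\xi'$, so that $|\varrho|\le1$.
\item[(B)] ({\it Tail of the product}) We have $t^2\,\P(|\xi\xi'|>t)\to0$ as $t\to\infty$.
\end{itemize}
If $\xi$ and $\xi'$ are independent, then (B) follows from (A). For Wigner matrices (B) reads $t^4\,\P(|\xi|>t)\to0$, the classical condition for convergence of the norm in probability \cite[Chapter~5]{BS}.

\subsection{A single elliptic matrix}

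Let $E_\varrho:=\{w+\varrho\overline w:|w|\le1\}$. This is a filled ellipse, which degenerates to a segment if $|\varrho|=1$. Its complement is the image of $\{0<|b|<1\}$ under $b\mapsto b^{-1}+\varrho b$.

\begin{theorem}[Optimal condition for the absence of outliers]\label{thm:single}
Let $X$ satisfy (A). Then the following are equivalent.
\begin{itemize}
\item[(i)] Assumption (B) holds.
\item[(ii)] $\P(\spec X\subset E_\varrho+\mathbb D_\eps)\to1$ for every $\eps>0$.
\item[(iii)] $\P(\rad(X)\le R)\to1$ for some $R<\infty$.
\end{itemize}
\end{theorem}

For real entries with $|\varrho|<1$ the eigenvalues fill $E_\varrho$ by the elliptic law \cite{NO}. In that case $\rad(X)\to1+|\varrho|$ in probability if and only if (B) holds.

As in \cite{FG}, the normalized characteristic polynomial is
\[
f_N(b):=e^{-N\varrho b^2/2}\det(1+\varrho b^2-bX),\qquad b\in\mathbb D_1 .
\]
Its limit involves independent centered Gaussian vectors $Y_1,Y_2,\dots$ in $\C\cong\R^2$. Let $Y_1$ and $Y_2$ have the covariances of $\xi^0$ and $(\xi\xi'-\varrho)/\sqrt2$, respectively. For $l\ge3$ let
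\[
l\,\E|Y_l|^2=1+\kappa_l\big(\E\,\xi\overline{\xi'},\,\E\,\overline\xi\xi'\big),\qquad
l\,\E Y_l^2=\varrho^l+\kappa_l\big(\E\,\xi^2,\,\E\,\xi'^2\big).
\]
Here $\kappa_l(u,v)$ is the average of $u^av^{l-a}$ over all directed cycles through $\{1,\dots,l\}$, where $a$ is the number of increasing steps of the cycle. In particular, $\kappa_l(u,u)=u^l$.

\begin{theorem}[Limit of the characteristic polynomial]\label{thm:char}
Let $X$ satisfy (A). If $\E|\xi\xi'|^2<\infty$, then
\[
f_N(b)\longrightarrow\frac1{\sqrt{1-\varrho b^2}}\exp\Big(-\sum_{l\ge1}\big(Y_lb^l+\tfrac12\E[Y_l^2]\,b^{2l}\big)\Big)
\]
in law, with respect to locally uniform convergence on $\mathbb D_1$. If $\E|\xi\xi'|^2=\infty$, then $(f_N)$ is not tight.
\end{theorem}

\subsection{Polynomials and block matrices}

Let $X_1,\dots,X_d$ be independent elliptic matrices with parameters $\varrho_k=|\varrho_k|e^{2\ii\theta_k}$. Their entry laws may differ. Let $\ell_1,\dots,\ell_{2d}$ be the left creation operators on the full Fock space over $\C^{2d}$, so that the $\mathsf s_j=\ell_j+\ell_j^*$ are free semicircular operators. The free counterpart of $X_k$ is
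\[
\mathsf x_k:=e^{\ii\theta_k}\Big(\sqrt{\tfrac{1+|\varrho_k|}2}\,\mathsf s_{2k-1}+\ii\sqrt{\tfrac{1-|\varrho_k|}2}\,\mathsf s_{2k}\Big).
\]

\begin{theorem}[Absence of outliers for polynomials]\label{thm:poly}
Let $X_1,\dots,X_d$ be independent and satisfy (A) and (B). Let $P$ be a polynomial in $d$ noncommuting variables with coefficients in $M_m$, for some fixed $m$. Then for every $\eps>0$
\[
\lim_{N\to\infty}\P\big(\spec P(X_1,\dots,X_d)\subset\spec P(\mathsf x_1,\dots,\mathsf x_d)+\mathbb D_\eps\big)=1 .
\]
\end{theorem}

\begin{remark}
Adjoints cannot be allowed in $P$, since $\rad(XX^*)=\|X\|^2$ may diverge. For $m=1$, the set $\spec P(\mathsf x)$ is the support of the Brown measure of $P(\mathsf x)$ by \cite[Theorem~1.3]{CKMYZ}. Theorem~\ref{thm:poly} therefore gives convergence of the spectrum in Hausdorff distance whenever the eigenvalue distribution converges to the Brown measure. We do not prove the latter convergence here; see \cite{CKMYZ,Han26a,Han26b} for recent results on it.
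\end{remark}

By linearization, Theorem~\ref{thm:poly} is a statement about block matrices. For $a_1,\dots,a_d\in M_L$ and $R\in M_L$ put
\[
\bX:=\sum_ka_k\otimes X_k,\quad \bx:=\sum_ka_k\otimes\mathsf x_k,\quad
\cS[R]:=\sum_ka_kRa_k^*,\quad \cT[R]:=\sum_k\varrho_k\,a_kRa_k .
\]
For a spectral parameter $z\in M_L$, the {\it extraspectral Dyson equation (EDE)} for an invertible $b\in M_L$ and its side condition are
\begin{equation}\label{eq:EDE}
z=b^{-1}+\cT[b],\qquad \rad\big(R\mapsto b\,\cS[R]\,b^*\big)<1 .
\end{equation}
Up to the sign of $b$, this is the block version of the equation introduced in \cite{EKR}.

\begin{definition}
The self-consistent resolvent set $\cR\subset M_L$ is the set of all $z$ for which \eqref{eq:EDE} has a solution.
\end{definition}

\begin{proposition}[Solution of the EDE]\label{prp:EDE}
We have $z\in\cR$ if and only if $z-\bx$ is invertible. In particular, $\cR$ is open. The solution $b=b(z)$ is unique and holomorphic on $\cR$.
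\end{proposition}

\begin{theorem}[Resolvent of block matrices]\label{thm:block}
Let $X_1,\dots,X_d$ be independent and satisfy (A) and (B), and let $\mathcal K\subset\cR$ be compact. There is a constant $C$ such that, with probability tending to one, $G(z)=(z-\bX)^{-1}$ exists and satisfies $\frac1N\tr G(z)G(z)^*\le C$ for all $z\in\mathcal K$.
\end{theorem}

\subsection{Examples}

\begin{example}
Let $X_1,X_2$ have i.i.d.\ entries satisfying (A). Take $L=3$, $z=\diag(\zeta,1,1)$, $a_1=e_{12}+e_{31}$ and $a_2=e_{21}-e_{13}$, where the $e_{ij}$ are the matrix units. Then $z-\bX$ is invertible exactly when $\zeta-(X_1X_2-X_2X_1)$ is. Here $\cT=0$, $b=z^{-1}$ and $\cS[\diag(r_1,r_2,r_3)]=\diag(r_2+r_3,r_1,r_1)$, so the side condition reads $|\zeta|>\sqrt2$. By Theorem~\ref{thm:poly}, the spectral radius of the commutator is at most $\sqrt2+o(1)$ in probability.
\end{example}

\begin{example}
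The number of moments needed is not determined by $\varrho$. Let $\xi\ne0$ be real and symmetric. If $\xi'=\operatorname{sign}\xi$, then $\varrho=\E|\xi|>0$ and two moments suffice. If $\xi'=\pm\xi$ with an independent fair sign, then $\varrho=0$, but outliers are absent only if $t^4\,\P(|\xi|>t)\to0$.
\end{example}

\subsection{Strategy of the proof}

Let $G$ be the resolvent of the upper left $n\times n$ corner of $\bX$ at a spectral parameter $Z$. If we add a column $c$ and a row $r$, then $G$ changes by $Gc\,s\,rG$, where $s$ is the inverse of a Schur complement. The mean of this increment is close to $\frac1NG\,\cT[s]\,G$, and we cancel it by shifting $Z$ by $\frac1N\cT[s]$. Since $s\approx b$, the parameter follows the path
\begin{equation}\label{eq:path}
z_t:=b^{-1}+t\,\cT[b],\qquad t=n/N\in[0,1],
\end{equation}
which ends at $z_1=z$. The corner of size $tN$ has covariances $t\cS$ and $t\cT$. Hence the same $b$ solves its EDE at $z_t$, and the side condition holds along the whole path.

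After this cancellation the increments of $G$ are almost orthogonal, and their size is controlled by $\tr GG^*$ alone. We compare $G$ with the resolvent of a matrix with bounded entries, so that sharp constants are never needed. Two difficulties remain.

First, our probability bounds are too weak for a union bound over $z$. We therefore regard the entries of $G$ as elements of a Hilbert space of holomorphic functions of $z$ which is also an algebra. Invertibility over this algebra excludes eigenvalues for all $z$ at once.

Second, under (B) the truncated second moment of $\xi\xi'$ may grow almost like $\log N$. This loss matters only if, for some $i$, both the $i$-th row and the $i$-th column of $G$ are very large. We show that this does not happen.

Exposing rows and columns successively is a classical device of Girko \cite{Gir}. Moving the spectral parameter to cancel a drift is the method of characteristics, see e.g.\ \cite{vSW}. Comparison in $L^2$ with bounded entries is also used in \cite{BCG}.

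Section~\ref{sec:free} treats the EDE and bounded entries, and Section~\ref{sec:flow} contains the main estimate. Theorems~\ref{thm:single}, \ref{thm:poly} and \ref{thm:block} are proved in Section~\ref{sec:location}. Theorem~\ref{thm:char} has a separate proof, given in Section~\ref{sec:char}.

\medskip
{\it Conventions.} In Sections~\ref{sec:free} and \ref{sec:flow} the {\it model parameters} are $L,\cS,\cT$ and a point $z_*\in\cR$. The constants $C$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on them. They do not depend on the parameters $\eps$ and $M$ introduced below. We always take $N\ge N_0(\eps,M)$, and $o(1)$ refers to $N\to\infty$ with $\eps$ and $M$ fixed.

\section{Free operators and the extraspectral Dyson equation}\label{sec:free}

\subsection{A factorization on Fock space}

We use a standard identity for creation operators, in the spirit of \cite{Leh}. For square matrices $A_j$ let $A_+=\sum_jA_j\otimes\ell_j$ and $A_-=\sum_jA_j\otimes\ell_j^*$. Let $B$ be an invertible matrix of the same size as the $A_j$. Since $\ell_i^*\ell_j=\delta_{ij}$, we have
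\begin{equation}\label{eq:factor}
B^{-1}+\sum_jA_jBA_j-\sum_jA_j\otimes\mathsf s_j=B^{-1}(1-BA_-)(1-BA_+).
\end{equation}
Let $\Phi[R]:=\sum_jBA_jRA_j^*B^*$, and let $\Phi^*$ be its adjoint for the trace inner product. The same relation gives
\begin{equation}\label{eq:powers}
\|(BA_-)^k\|^2=\|\Phi^k[1]\|,\qquad \|(BA_+)^k\|^2=\|(\Phi^*)^k[1]\| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prp:EDE}]
Write $\bx=\sum_jA_j\otimes\mathsf s_j$. Then $\sum_jA_jRA_j^*=\cS[R]$ and $\sum_jA_jRA_j=\cT[R]$. Let $\iota$ embed $\C^L$ by tensoring with the vacuum vector.

Suppose that $b$ solves \eqref{eq:EDE}. By \eqref{eq:factor} and \eqref{eq:powers} with $B=b$, the operator $z-\bx$ has the inverse $(1-bA_+)^{-1}(1-bA_-)^{-1}b$. Since $A_-\iota=0$ and $\iota^*A_+=0$, we find $b=\iota^*(z-\bx)^{-1}\iota$. This gives uniqueness, and holomorphy will follow from the converse.

Conversely, suppose that $\mathsf g=(z-\bx)^{-1}$ exists, and put $b=\iota^*\mathsf g\iota$. Decompose the Fock space into the vacuum and, for each $j$, the span of the words ending in $j$. On each of the latter subspaces $z-\bx$ compresses to a copy of itself. That copy is coupled only to the vacuum, through $-A_j$. The Schur complement formula yields $b^{-1}=z-\cT[b]$ and $\mathsf g\iota=\big(b,(\mathsf g\iota A_jb)_j\big)$. Hence the resolvent product $K:=\iota^*\mathsf g^*\mathsf g\iota$ satisfies
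\[
K=b^*b+b^*\cS^*[K]\,b .
\]
Since $b^*b>0$, we have $K>0$ and $b^*\cS^*[K]b\le\lambda K$ for some $\lambda<1$. So the positive map $R\mapsto b^*\cS^*[R]b$ has spectral radius less than one. Taking the adjoint and exchanging the two factors of this map gives the side condition.
\end{proof}

\subsection{An algebra of holomorphic functions}

Fix $z_*\in\cR$. Let $\mathbb B\subset M_L\cong\C^{L^2}$ be a closed polydisk of radius $\rho_*$ about $z_*$, so small that the concentric polydisk $2\mathbb B$ of twice the radius lies in $\cR$. Put $w=(z-z_*)/\rho_*$. Let $\cA$ be the Hilbert space of power series $f=\sum_\alpha f_\alpha w^\alpha$, $f_\alpha\in M_L$, with finite norm
\[
|f|^2:=C_L\sum_\alpha(1+|\alpha|)^{2L^2}\tr f_\alpha^*f_\alpha .
\]
By the Schwarz inequality, $\sup_{\mathbb B}\|f\|\le\sum_\alpha\|f_\alpha\|\lesssim|f|$. Together with Young's inequality this shows that $|fg|\le|f||g|$ if $C_L$ is large enough, depending only on $L$. On constant functions $|\cdot|$ is a multiple of the Frobenius norm. Linear maps on $M_L$ act on $\cA$ coefficientwise, with the same norm. The functions $b$, $b^{-1}$ and $z_t$ from \eqref{eq:path} belong to $\cA$.

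For a rectangular matrix $A$ with entries in $\cA$ we set $|A|^2:=\sum_{ij}|A_{ij}|^2$. If $A$ is $n\times n$, let $\|A\|$ be the smallest constant such that $|AB|\le\|A\||B|$ and $|BA|\le\|A\||B|$ for all $B$ of suitable size. For constant matrices this is the operator norm. From here until the end of Section~\ref{sec:flow} we write $\tr A:=\sum_iA_{ii}\in\cA$. We have
\[
|AB|\le|A||B|,\qquad \|A\|\le|A|\lesssim\sqrt n\,\|A\|,\qquad |\tr A|\le\sqrt n\,|A|,\qquad |\tr AB|\le|A||B| .
\]
If $A$ is holomorphic near $2\mathbb B$, then its Taylor coefficients have operator norm at most $2^{-|\alpha|}\sup_{2\mathbb B}\|A(z)\|$. Therefore
\begin{equation}\label{eq:cauchy}
\|A\|\lesssim\sup_{z\in2\mathbb B}\|A(z)\| .
\end{equation}

\subsection{Matrices with bounded entries}

Let $M\ge1$. We call a centered random pair $(\eta,\eta')\in M_L^2$ an {\it $(\eps,M)$-model} if
\begin{itemize}
\item $|\eta|,|\eta'|\le M$;
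\item the maps $R\mapsto\E\,\eta R\eta'$ and $R\mapsto\E\,\eta'R\eta$ are within $\eps$ of $\cT$;
\item the maps $R\mapsto\E\,\eta R\eta^*$ and $R\mapsto\E\,\eta'R\eta'^*$ are within $\eps$ of $\cS$.
\end{itemize}
Let $\wh X$ be the matrix with zero diagonal whose pairs $\sqrt N(\wh x_{ij},\wh x_{ji})$, $i<j$, are independent copies of $(\eta,\eta')$. Its upper left $n\times n$ corner is $\wh X^{(n)}$.

\begin{lemma}\label{lem:bounded}
There are $C_0,\eps_0>0$, depending only on the model parameters, with the following property. Let $\Omega_n$ be the event that $z_{n/N}-\wh X^{(n)}$ is invertible over $\cA$ with $\|(z_{n/N}-\wh X^{(n)})^{-1}\|\le C_0$. If $\eps\le\eps_0$, then $\P(\Omega_n^c)\le N^{-4}$ for all $n\le N$.
\end{lemma}

The proof uses the following combination of the spectrum bound of \cite[Theorem~2.1]{BBvH} with the spectrum universality theorem of \cite{BvH}. It is the only result on random matrices that our proofs import.

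\begin{theorem}[\cite{BBvH,BvH}]\label{thm:import}
Let $H=H_0+\sum_{i\ge1}H_i$ be a sum of Hermitian $m\times m$ matrices, where $H_0$ is deterministic and the other $H_i$ are independent and centered with $\|H_i\|\le R$. Let $\sum_jg_jB_j$, with i.i.d.\ standard real Gaussians $g_j$ and Hermitian $B_j$, have the same covariance as $H$. Let $\sigma^2=\|\sum_jB_j^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $H$. Then, with probability at least $1-2me^{-t}$, every eigenvalue of $H$ is within
\[
C\big((v\sigma)^{1/2}(\log m)^{3/4}+vt^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)
\]
of the spectrum of $H_0\otimes1+\sum_jB_j\otimes\mathsf s_j$. Here $C$ is universal.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Fix $z\in2\mathbb B$ and put $B=b(z)\otimes1$. Let $\sum_jg_jA_j$ be a Gaussian matrix with the same real covariance structure as $\wh X^{(n)}$. For $R\in M_L$ the matrices $\E\,\wh X^{(n)}R\wh X^{(n)}$, $\Phi[R]$ and $\Phi^*[R]$ are block diagonal, and
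\[
\sum_jA_jBA_j=\tfrac nN\cT[b]+O(\eps),\qquad \Phi[R]=\tfrac nN\,b\,\cS[R]b^*+O(\eps\|R\|).
\]
The analogous formula holds for $\Phi^*$. Since $\Phi$ and $\Phi^*$ are completely positive, their norms are $O(1)$.

By the side condition and compactness there is a $k$ such that, for all $z\in2\mathbb B$, the $k$-th powers of $R\mapsto b\,\cS[R]b^*$ and of its adjoint map $1$ to a matrix of norm at most $1/8$. For small $\eps$, \eqref{eq:powers} then gives $\|(BA_\pm)^k\|\le1/2$. By \eqref{eq:factor}, the operator $z_{n/N}(z)-\sum_jA_j\otimes\mathsf s_j$ is within $O(\eps)$ of an operator whose inverse has norm $O(1)$. So it has such an inverse itself.

Apply Theorem~\ref{thm:import} to the Hermitization $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ of $Y=z_{n/N}(z)-\wh X^{(n)}$. Here $\sigma\lesssim1$ and $v,R\lesssim MN^{-1/2}$, and we take $t=(\log N)^2$. We obtain $\|Y^{-1}\|\lesssim1$ with probability at least $1-N^{-5}$. A net of bounded cardinality extends this to all $z\in2\mathbb B$, and \eqref{eq:cauchy} finishes the proof.
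\end{proof}

\section{The resolvent along the path}\label{sec:flow}

In this section $(\xi,\xi')\in M_L^2$ and $\xi^0\in M_L$ are centered, and their laws may depend on $N$. They define a matrix $X$ with entries in $M_L$, as in the definition of elliptic matrices. Put $\pi:=|\xi||\xi'|$ and $\Lambda:=\eps\log N$. We assume the following.
\begin{itemize}
\item[(H1)] There is an $(\eps,M)$-model, coupled to $(\xi,\xi')$, with $\E|\xi-\eta|^2+\E|\xi'-\eta'|^2\le\eps^2$.
\item[(H2)] $\E\pi^2+\E|\xi^0|^2\le\Lambda$.
\item[(H3)] $\E\min\{1,\pi^4/t^4\}\le\eps^2/t^2$ for $N^{1/3}\le t\le N$, and $\E\min\{1,|\xi^0|^4/N^2\}\le\eps^2/N$.
\end{itemize}

\begin{proposition}\label{prp:main}
There are $C,\eps_1>0$, depending only on the model parameters, such that the following holds under (H1)--(H3) for $\eps\le\eps_1$ and $N\ge N_0(\eps,M)$. With probability at least $1-C\eps^2$, for every $z$ in the concentric polydisk $\frac12\mathbb B$ the matrix $z-X$ is invertible and its inverse has Frobenius norm at most $C\sqrt N$.
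\end{proposition}

\subsection{Reduction to a single step}

We couple $X$ and $\wh X$ pair by pair, as in (H1). Let $\cF_n$ be generated by the corners $X^{(n)}$ and $\wh X^{(n)}$. Starting from $Z_0=b^{-1}$ we will construct random spectral parameters $Z_n\in\cA$. Put
\[
G_n:=(Z_n-X^{(n)})^{-1},\qquad \wh G_n:=(Z_n-\wh X^{(n)})^{-1},
\]
where the inverses are taken over $\cA$. We monitor the two quantities
\begin{align*}
D_n&:=\tfrac1N|G_n-\wh G_n|^2+|Z_n-z_{n/N}|^2+\tfrac1{N^2}|\tr G_n-nb|^2,\\
U_n&:=\sum_{i\le n}|(G_n)_{\cdot i}|^2\,|(G_n)_{i\cdot}|^2 .
\end{align*}
Let $\gamma\le1/(4C_0)$ be a small constant that depends only on the model parameters. We call step $n$ {\it regular} if both inverses exist, $\Omega_n$ holds, and
\[
D_n\le\gamma^2,\qquad U_n\le N^{3/2},\qquad \P(\Omega_{n+1}^c\mid\cF_n)\le N^{-2}.
\]
The last condition is omitted for $n=N$. Note that $D_0=U_0=0$.

\begin{lemma}[One step]\label{lem:step}
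Let $Z_n$ be $\cF_n$-measurable and let step $n<N$ be regular. Put $\vartheta^2:=D_n+\eps^2$. There are an $\cF_n$-measurable $Z_{n+1}\in\cA$ and an event $\cG\subset\Omega_{n+1}$ in $\cF_{n+1}$ on which $G_{n+1}$ and $\wh G_{n+1}$ exist, such that
\begin{align}
\P(\cG^c\mid\cF_n)&\le C\vartheta^2/N,\label{eq:stepP}\\
\E[D_{n+1}\one_\cG\mid\cF_n]&\le D_n+C\vartheta^2/N,\label{eq:stepD}\\
\E[U_{n+1}\one_\cG\mid\cF_n]&\le(1+C\Lambda/N)\,U_n+C.\label{eq:stepU}
\end{align}
\end{lemma}

We first deduce the proposition and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{prp:main}]
Apply Lemma~\ref{lem:step} repeatedly. If a step is not regular, stop and keep $D$ and $U$ constant from then on. If $\cG$ fails, stop and set $D=U=0$ from then on. For the stopped process, \eqref{eq:stepD}, \eqref{eq:stepU} and Gronwall's inequality give
\[
\max_{n\le N}\E D_n\lesssim\eps^2,\qquad \E U_N\lesssim Ne^{C\Lambda}=N^{1+C\eps}\le N^{5/4}.
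\]
By Markov's inequality, the first two regularity conditions are ever violated with probability $O(\eps^2)$ and $O(N^{-1/4})$, respectively. By Lemma~\ref{lem:bounded}, the third is ever violated with probability at most $1/N$. By \eqref{eq:stepP}, some $\cG$ fails with probability at most $\frac CN\sum_n(\E D_n+\eps^2)\lesssim\eps^2$.

So with probability $1-O(\eps^2)$ we reach step $N$ and it is regular. Then $|G_N|\lesssim\sqrt N$. Since $z_1(z)=z$, we also have $\sup_{z\in\mathbb B}\|Z_N(z)-z\|\le C\gamma\le\rho_*/2$ for small $\gamma$. For $z'\in\frac12\mathbb B$ the continuous map $z\mapsto z'+z-Z_N(z)$ sends $\mathbb B$ into itself. By Brouwer's theorem $Z_N(z)=z'$ for some $z\in\mathbb B$. The value $G_N(z)$ is the inverse of $z'-X$, and its Frobenius norm is $O(\sqrt N)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

All expectations below are conditional on $\cF_n$. We drop the index $n$ from $Z$, $G$, $\wh G$ and $U$. Every deterministic $o(1)$ term is eventually smaller than $\eps^2\le\vartheta^2$, and we may assume $\Lambda\ge1$. By regularity and a Neumann series,
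\begin{equation}\label{eq:apriori}
\|\wh G\|\lesssim1,\qquad |G|+|\wh G|\lesssim\sqrt N,\qquad \|G\|\le\|\wh G\|+|G-\wh G|\lesssim\vartheta\sqrt N .
\end{equation}
Let $c=(x_{i,n+1})_{i\le n}$ be the new column and $r=(x_{n+1,i})_{i\le n}$ the new row. Define $\wh c$ and $\wh r$ in the same way from $\wh X$. By (H1) the entries of these four vectors have second moments $O(1/N)$, and the maps
\[
\cT_c[f]:=\E\,\xi f\xi',\qquad \cT_r[f]:=\E\,\xi'f\xi
\]
are within $O(\eps)$ of $\cT$.

We repeatedly use the following bound for independent pairs $(\alpha_i,\beta_i)$ of centered random vectors in Hilbert spaces:
\begin{equation}\label{eq:four}
\E\Big|\sum_i\alpha_i\Big|^2\Big|\sum_i\beta_i\Big|^2\le3\sum_i\E|\alpha_i|^2\sum_i\E|\beta_i|^2+\sum_i\E|\alpha_i|^2|\beta_i|^2 .
\end{equation}
It follows by expanding the left side, since terms in which some index occurs only once vanish.

\medskip\noindent{\it Step 1: The Schur complement.} For small $\gamma$ and $\eps$ the element
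\begin{equation}\label{eq:s0}
s_0:=\big(Z-\tfrac1N\cT_r[\tr G]\big)^{-1}=\big(b^{-1}+O(\vartheta)\big)^{-1}=b+O(\vartheta)
\end{equation}
exists in $\cA$. The Schur complement is
\[
Z-x_{n+1,n+1}-rGc=s_0^{-1}-\sum_{i=0}^nq_i-q,\qquad q:=\sum_{i\ne j}r_iG_{ij}c_j,
\]
where $q_0:=x_{n+1,n+1}$ and $q_i:=r_iG_{ii}c_i-\E\,r_iG_{ii}c_i$ for $i\ge1$. The $q_i$ are independent and centered.

Let $g_i=\max\{1,|G_{ii}|\}$, so that $\sum_ig_i^2\lesssim N$. For $i\ge1$ we have $|q_i|\le g_i(\pi_i+\E\pi)/N$, where $\pi_i$ is a copy of $\pi$. Hence (H2), and (H3) with $t=N/g_i$, give
\[
\sum_{i=0}^n\E|q_i|^2\lesssim\frac\Lambda N,\qquad
\sum_{i=0}^n\E\min\{1,|q_i|^4\}\lesssim\frac{\eps^2}N+\sum_{i=1}^n\Big(\frac{\eps^2g_i^2}{N^2}+\frac{g_i^4}{N^4}\Big)\lesssim\frac{\eps^2}N .
\]
Put $p:=\sum_{i=0}^nq_i\one(|q_i|\le1)$. Then $|\E p|\le\sum_i\E|q_i|^2\lesssim\Lambda/N$. Applying \eqref{eq:four} to $p-\E p$ we find
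\begin{equation}\label{eq:p}
\E|p|^2\lesssim\Lambda/N,\qquad \E|p|^4+\P\big(\max_i|q_i|>1\big)\lesssim\eps^2/N .
\end{equation}

Let $\wh q:=\sum_{i\ne j}\wh r_i\wh G_{ij}\wh c_j$. In $q$ and $\wh q$, terms belonging to different sets $\{i,j\}$ are orthogonal. This gives the first two bounds in
\begin{equation}\label{eq:q}
\E|q|^2\lesssim1/N,\qquad \E|q-\wh q|^2\lesssim\vartheta^2/N,\qquad \E|\wh q|^4\lesssim M^8/N^2 .
\end{equation}
For the third we use Burkholder's inequality $\|\sum_jd_j\|_{L^4}^2\lesssim\sum_j\|d_j\|_{L^4}^2$ for martingale differences in a Hilbert space, first in the larger and then in the smaller of the two indices.

\medskip\noindent{\it Step 2: The good event.} Let $\bc:=\binom{Gc}{1}$ and $\br:=(rG,\,1)$, and define $\wh\bc$ and $\wh\br$ likewise. By \eqref{eq:apriori}, $|\wh\bc|+|\wh\br|\lesssim M$. We claim that
\begin{equation}\label{eq:cr}
\E|\bc|^2|\br|^2+\E|\wh\bc|^2|\wh\br|^2\lesssim1,\qquad
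\E|\bc-\wh\bc|^2|\br|^2+\E|\wh\bc|^2|\br-\wh\br|^2\lesssim\vartheta^2 .
\end{equation}
Indeed, apply \eqref{eq:four} to $Gc=\sum_iG_{\cdot i}c_i$, to $rG=\sum_ir_iG_{i\cdot}$, to their hatted versions and to the differences. The sums of second moments are $O(1)$, and they are $O(\vartheta^2)$ for the differences. The hatted summands are bounded by $CM/\sqrt N$. So in all four cases the last sum in \eqref{eq:four} is $O(U\Lambda/N^2+M^2/N)=o(1)$.

We define
\[
\cG:=\Omega_{n+1}\cap\Big\{\max_i|q_i|\le1,\ \ |p|\le\gamma,\ \ |q|\le\gamma,\ \ |\bc||\br|\le\sqrt N\Big\}.
\]
Note that $|\bc||\br|\le|\bc-\wh\bc||\br|+|\wh\bc||\br-\wh\br|+CM^2$. Thus \eqref{eq:stepP} follows from \eqref{eq:p}--\eqref{eq:cr}, Markov's inequality and the last regularity condition.

On $\cG$ let $s:=(s_0^{-1}-p-q)^{-1}$ and $\wh s:=(Z-\wh r\wh G\wh c)^{-1}$, and on $\cG^c$ let $s=\wh s=0$. Both are $O(1)$. For $s$ this holds because $\gamma$ is small. For $\wh s$ it holds because $\wh s$ is an entry of $(Z-\wh X^{(n+1)})^{-1}$, which has norm at most $2C_0$ on $\Omega_{n+1}$. Put $\theta:=s-s_0-s_0ps_0$. On $\cG$ we have $|\theta|\lesssim|q|+|p|^2$, and on $\cG^c$ we have $|\theta|\lesssim1+|p|^2$. Therefore
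\begin{equation}\label{eq:s}
\E|\theta|^2\lesssim1/N,\qquad \E|s-s_0|^2\lesssim\Lambda/N .
\end{equation}
The form $\wh r\wh G\wh c$ has mean $\frac1N\cT_r[\tr G]+O(\vartheta)$ and variance $O(M^4/N)$. Together with \eqref{eq:s} this gives
\begin{equation}\label{eq:shat}
|s-\wh s|\lesssim\vartheta+\omega\quad\text{for a random }\omega\ge0\text{ with }\E\omega^2=o(1).
\end{equation}

\medskip\noindent{\it Step 3: The new resolvent.} We set
\[
Z_{n+1}:=Z+\delta,\qquad \delta:=\tfrac1N\cT_c[\E s],\qquad J:=\bc\,s\,\br,\qquad \wh J:=\wh\bc\,\wh s\,\wh\br,
\]
and extend $G$ and $\wh G$ by a zero row and column. Note that $|\delta|\lesssim1/N$, $|J|\lesssim\sqrt N$ and $\E|J|^2\lesssim1$. On $\cG$ the Schur complement formula shows that $G^+:=G+J$ is the inverse of $Z-X^{(n+1)}$. Since $|G^+\delta|\lesssim N^{-1/2}$, the inverse
\[
G_{n+1}=(1+G^+\delta)^{-1}G^+=G^+(1+\delta G^+)^{-1}
\]
exists and $|G_{n+1}|\lesssim\sqrt N$. Expanding it, we obtain
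\begin{equation}\label{eq:incr}
G_{n+1}=G+J-G\delta G+R,\qquad R:=G^+\delta G^+\delta G_{n+1}-J\delta G-G\delta J-J\delta J .
\end{equation}
The same holds with hats. On $\cG^c$ we set $R=\wh R=0$, and we {\it define} $G_{n+1}$ and $\wh G_{n+1}$ by the first formula in \eqref{eq:incr}. It suffices to prove \eqref{eq:stepD} and \eqref{eq:stepU} for these extended variables, without the indicator.

By \eqref{eq:apriori} we have $|R|\lesssim\vartheta N^{-1/2}(1+|J|)+|J|^2/N$. Hence
\begin{equation}\label{eq:R}
\E|R|\lesssim\frac\vartheta{\sqrt N},\qquad \E|R|^2\lesssim\frac1N,\qquad |\wh R|\lesssim\frac{M^4}N,\qquad |G\delta G|+|\wh G\delta\wh G|\lesssim\vartheta .
\end{equation}

\medskip\noindent{\it Step 4: The drift.} By the choice of $\delta$, the upper left $n\times n$ corner of $\E J-G\delta G$ equals $GWG$, where
\[
W:=\E[c\,s\,r]-\delta=\E[c\,(s-\E s)\,r].
\]
Let $W^{\rm o}$ and $W^{\rm d}$ be the off-diagonal and diagonal parts of $W$. We claim that
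\begin{equation}\label{eq:W}
|W^{\rm o}|\lesssim N^{-3/2},\qquad |W^{\rm d}|\lesssim\Lambda N^{-3/2}.
\end{equation}

For $i\ne j$ we have $\E[c_ifr_j]=0$ whenever $f$ is constant or a function of a single $q_k$. So $W_{ij}=\E[c_i\theta r_j]$. Expand $c_i$ and $r_j$ in the matrix units of $M_L$, with scalar coefficients $c_i^\mu$ and $r_j^\nu$. For fixed $\mu$ and $\nu$, the variables $c_i^\mu r_j^\nu$ with $i<j$ are orthogonal and have variance $O(N^{-2})$. The same holds for $i>j$. Bessel's inequality gives $|W^{\rm o}|^2\lesssim N^{-2}\E|\theta|^2$. Similarly, the variables $c_i^\mu r_i^\nu-\E\,c_i^\mu r_i^\nu$ are orthogonal with variance $O(\Lambda N^{-2})$, so $|W^{\rm d}|^2\lesssim\Lambda N^{-2}\E|s-\E s|^2$. Now \eqref{eq:W} follows from \eqref{eq:s}.

Since $GW^{\rm d}G=\sum_iG_{\cdot i}W_{ii}G_{i\cdot}$ and $U\le N^{3/2}$, we conclude that
\begin{equation}\label{eq:drift}
|GWG|\le\|G\|\,|W^{\rm o}|\,|G|+\sqrt U\,|W^{\rm d}|\lesssim\frac\vartheta{\sqrt N}.
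\end{equation}
For the bounded matrix the corresponding corner is $\wh G\wh W\wh G$, where
\[
\wh W=\E[\wh c\,(\wh s-\E\wh s)\,\wh r]+\tfrac1N\big(\E[\eta(\E\wh s)\eta']-\cT_c[\E s]\big).
\]
By Bessel's inequality the first term has $|\cdot|$-norm $O(M^2/N)$. By \eqref{eq:shat} the second is the identity matrix times an element of size $O(\vartheta/N)$. Thus $|\wh G\wh W\wh G|\lesssim\vartheta/\sqrt N$ as well.

\medskip\noindent{\it Step 5: Proof of \eqref{eq:stepD}.} Let $\Delta:=(G_{n+1}-\wh G_{n+1})-(G-\wh G)$. By Step~4 and \eqref{eq:R}, the upper left corner of $\E\Delta$ has $|\cdot|$-norm $O(\vartheta/\sqrt N)$. Only this corner contributes to the inner product with $G-\wh G$. Next,
\[
J-\wh J=(\bc-\wh\bc)s\br+\wh\bc s(\br-\wh\br)+\wh\bc(s-\wh s)\wh\br .
\]
By \eqref{eq:cr}, \eqref{eq:shat} and $|\wh\bc||\wh\br|\lesssim M^2$, its second moment is $O(\vartheta^2)$. With \eqref{eq:R} we get $\E|\Delta|^2\lesssim\vartheta^2$. Since $|G-\wh G|\le\vartheta\sqrt N$,
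\[
\E|G_{n+1}-\wh G_{n+1}|^2\le|G-\wh G|^2+C\vartheta^2 .
\]

The difference $Z_n-z_{n/N}$ changes by $\frac1N(\cT_c[\E s]-\cT[b])$, which is $O(\vartheta/N)$ by \eqref{eq:s0} and \eqref{eq:s}. The difference $\tr G_n-nb$ changes by $\tr(J-G\delta G+R)-b$. The mean of this increment is
\[
\E s-b+\tr GWG+\tr\E R=O(\vartheta).
\]
Its second moment is $O(1)$, because $|\tr J|\lesssim|\bc||\br|$, $|\tr G\delta G|\lesssim1$ and $|\tr R|^2\le N|R|^2$. So the expectation of each of the three terms in $D_n$ grows by at most $C\vartheta^2/N$. This proves \eqref{eq:stepD}.

\medskip\noindent{\it Step 6: Proof of \eqref{eq:stepU}.} On $\cG$ the last column and row of $G_{n+1}$ are $(1+G^+\delta)^{-1}\bc s$ and $s\br(1+\delta G^+)^{-1}$, and on $\cG^c$ they vanish. By \eqref{eq:cr} they contribute $O(1)$ to $\E U_{n+1}$.

Now fix $i\le n$. Let $v=G_{\cdot i}$ and $w=G_{i\cdot}$, which are nonzero, and let $v'$ and $w'$ be the corresponding column and row of $G_{n+1}$. On $\cG$ we have $v'=(1+G^+\delta)^{-1}(v+\bc s\,rv)$. Therefore
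\begin{equation}\label{eq:v}
v'-v=\bc s\,rv-G\delta v+y,\qquad |y|\lesssim\frac{1+|J|}N|v|+\frac{|\bc||rv|}{\sqrt N}\one_\cG .
\end{equation}
This also holds on $\cG^c$, with $y=0$. From \eqref{eq:four}, (H2) and $|G_{\cdot k}|^2\lesssim N$ we get
\begin{equation}\label{eq:rv}
\E|\bc|^2|rv|^2\lesssim\frac\Lambda N|v|^2,\qquad \E|rv|^2|wc|^2\lesssim\frac\Lambda{N^2}|v|^2|w|^2 .
\end{equation}
The first $n$ components of $\E(v'-v)$ are those of $GWv+\E y$. By \eqref{eq:W}, \eqref{eq:v} and \eqref{eq:rv}, this vector has norm $O(\Lambda|v|/N)$. The same statements hold for rows.

Let $\alpha=|v'-v|/|v|$ and $\beta=|w'-w|/|w|$. Then
\[
\alpha\lesssim\frac{|\bc||rv|}{|v|}\one_\cG+N^{-1/2},\qquad \beta\lesssim\frac{|\br||wc|}{|w|}\one_\cG+N^{-1/2}.
\]
Since $|\bc||\br|\le\sqrt N$ on $\cG$, \eqref{eq:rv} yields $\E(\alpha^2+\beta^2+\alpha^2\beta^2)\lesssim\Lambda/N$.

Write $|v'|^2=(1+A)|v|^2$ and $|w'|^2=(1+B)|w|^2$. The preceding bounds give $\E A,\E B\le C\Lambda/N$. Moreover,
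\[
|AB|\le(2\alpha+\alpha^2)(2\beta+\beta^2)\lesssim\alpha^2+\beta^2+\alpha^2\beta^2 .
\]
Hence $\E|v'|^2|w'|^2\le(1+C\Lambda/N)|v|^2|w|^2$. Summing over $i$ proves \eqref{eq:stepU} and completes the proof of Lemma~\ref{lem:step}. \qed

\section{Location of the spectrum}\label{sec:location}

To verify (H2) we remove the largest products without destroying the centering. On an event $\{\pi>T\}$ we replace $(\xi,\xi')$ by $(2\xi,0)$ or by $(0,2\xi')$, according to an independent fair coin. We call the result the {\it pair cut at $T$}. It is centered, its product is $\pi\one(\pi\le T)$, and its squared $L^2$ distance from $(\xi,\xi')$ is $\E[(|\xi|^2+|\xi'|^2)\one(\pi>T)]$. We also use the formulas
\begin{equation}\label{eq:tails}
\E\,\pi^2\one(\pi\le T)\le\int_0^T2u\,\P(\pi>u)\,du,\qquad
\E\min\Big\{1,\frac{\pi^4}{t^4}\Big\}=\frac1{t^4}\int_0^t4u^3\,\P(\pi>u)\,du .
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:block} and \ref{thm:poly}}

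\begin{proof}[Proof of Theorem~\ref{thm:block}]
The entries of $\bX$ are described by $\xi=\sum_ka_k\xi_k$, $\xi'=\sum_ka_k\xi_k'$ and $\xi^0=\sum_ka_k\xi^0_k$, where $\xi_k,\xi_k',\xi_k^0$ belong to $X_k$. The covariances of $(\xi,\xi')$ are given exactly by $\cS$ and $\cT$. We have $\pi\lesssim\sum_{k,l}|\xi_k\xi_l'|$. The terms with $k\ne l$ are square integrable by independence, and the others satisfy (B). So $t^2\,\P(\pi>t)\to0$.

Cut all pairs at $N$. This changes the matrix with probability at most $N^2\P(\pi>N)\to0$. Given $\eps$, obtain $(\eta,\eta')$ by truncating $(\xi,\xi')$ at a large constant and recentering. Then (H1) holds for some $M$ and all large $N$. The two expressions in \eqref{eq:tails} are $o(\log N)$ for $T=N$ and $o(t^{-2})$, respectively. Also $N\,\E\min\{1,|\xi^0|^4/N^2\}\to0$ by dominated convergence. So (H2) and (H3) hold for large $N$.

Cover $\mathcal K$ by finitely many polydisks $\frac12\mathbb B$ and apply Proposition~\ref{prp:main} to each of them. Its constants do not depend on $\eps$, and $\eps$ is arbitrary.
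\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Since the norm of $P(X)$ need not be bounded, we must also exclude eigenvalues near infinity. We therefore use homogeneous coordinates. For a tuple $y$ of operators, $\zeta_0-\zeta_1P(y)$ is invertible if and only if $\left(\begin{smallmatrix}\zeta_0&\zeta_1\\P(y)&1\end{smallmatrix}\right)$ is. Apply to this matrix Higman's linearization, which repeatedly replaces $A-BC$ by $\left(\begin{smallmatrix}A&B\\C&1\end{smallmatrix}\right)$ in order to remove the monomials of degree at least two. We obtain $a_1,\dots,a_d\in M_L$ and an affine map $z:\C^2\to M_L$ such that
\[
\zeta_0-\zeta_1P(y)\text{ is invertible}\iff z(\zeta_0,\zeta_1)-\sum_ka_k\otimes y_k\text{ is invertible}.
\]
Consider all unit vectors $(\zeta_0,\zeta_1)$ such that $\zeta_0/\zeta_1\in\C\cup\{\infty\}$ is not in $\spec P(\mathsf x)+\mathbb D_\eps$. They form a compact set. By Proposition~\ref{prp:EDE}, its image $\mathcal K$ under $z$ lies in $\cR$. The claim now follows from Theorem~\ref{thm:block}.
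\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

For $L=d=a_1=1$, \eqref{eq:EDE} reads $z=b^{-1}+\varrho b$ with $|b|<1$. So $\spec\mathsf x_1=E_\varrho$ by Proposition~\ref{prp:EDE}, and (i) implies (ii) by Theorem~\ref{thm:poly}. Clearly (ii) implies (iii). It remains to assume that (B) fails and to show that (iii) fails.

\medskip\noindent{\it Choice of scale.} Let $\psi(t)=t^2\,\P(|\xi\xi'|>t)$. There are $c_*>0$ and a sequence $T\to\infty$ along which $\psi(T)\ge c_*$ and $\psi(T)\ge c_*\sup_{t\le T}\psi(t)$. This is clear if $\psi$ is bounded. Otherwise take approximate maximizers of $\psi$ on growing intervals.

Fix a small $\delta>0$, and along this sequence put
\[
p_T:=\P(|\xi\xi'|>T),\qquad N:=\lfloor(\delta/p_T)^{1/2}\rfloor\to\infty,\qquad \lambda^2:=T/N\ge(c_*/\delta)^{1/2}.
\]
Consider $X':=X/\lambda$, with entries $x'_{ij}$. Call a pair $\{i,j\}$ {\it large} if $|x'_{ij}x'_{ji}|>1$. This has probability $p_T$, and $N^2p_T\to\delta$ from below. For $t\le N$,
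\begin{equation}\label{eq:record}
\P\big(|\xi\xi'|/\lambda^2>t\big)=\frac{\psi(\lambda^2t)}{\lambda^4t^2}\le\frac{\psi(T)N^2}{c_*T^2t^2}\le\frac\delta{c_*t^2}.
\end{equation}

\medskip\noindent{\it Removing two indices.} Fix $i<j$, and let $X''$ be $X'$ without the rows and columns $i$ and $j$. Cut its large pairs. We apply Proposition~\ref{prp:main} in dimension $N-2$ with $L=1$, $\cS=\cT=0$ and $\eta=\eta'=0$, so that $\cR=\C\setminus\{0\}$. For any given $\eps$, the conditions (H1)--(H3) hold once $\delta$ is small and $N$ is large. This follows from \eqref{eq:tails}, \eqref{eq:record} and the lower bound on $\lambda$.

Consequently, for small $\delta$ the following holds with probability at least $0.9$. The matrix $X''$ has no large pair, and $G(\zeta)=(\zeta-X'')^{-1}$ exists and has Frobenius norm $O(\sqrt N)$ in a fixed neighborhood of the circle $\Gamma=\{|\zeta|=1/2\}$. We condition on such an $X''$.

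For $k,l\in\{i,j\}$ let $q_{kl}(\zeta)=r_kG(\zeta)c_l$, where $r_k$ and $c_l$ are the $k$-th row and $l$-th column of $X'$ without the entries $i$ and $j$. Splitting $G$ into its diagonal and off-diagonal parts gives $\E|q_{kk}|\lesssim\lambda^{-2}$. For $k\ne l$ the vectors $r_k$ and $c_l$ are independent, so $\E|q_{kl}|\lesssim N^{-1/2}$. By Cauchy's formula the same bounds hold for the expected suprema over $\Gamma$. Thus, for small $\delta$ and large $N$, with conditional probability at least $0.9$ we have on $\Gamma$
\[
|x'_{ii}+q_{ii}|\le0.1,\qquad |x'_{jj}+q_{jj}|\le0.1,\qquad |q_{ij}|+|q_{ji}|\le C_1N^{-1/2},
\]
and no pair other than $\{i,j\}$ is large. Here $C_1$ is an absolute constant.

\medskip\noindent{\it The outlier.} The pair $(x'_{ij},x'_{ji})$ is independent of all these events. By (A) we have $\P(|\xi|+|\xi'|>aN)=o(N^{-2})$ for every $a>0$. So with probability $p_T(1-o(1))$ this pair is large and $|x'_{ij}|+|x'_{ji}|\le\sqrt N/(10C_1)$. Let $\mathcal E_{ij}$ be the intersection of all the events above. On $\mathcal E_{ij}$ the function
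\[
F(\zeta):=\frac{\det(\zeta-X')}{\det(\zeta-X'')}=(\zeta-x'_{ii}-q_{ii})(\zeta-x'_{jj}-q_{jj})-(x'_{ij}+q_{ij})(x'_{ji}+q_{ji})
\]
satisfies
\[
|F(\zeta)+x'_{ij}x'_{ji}|\le0.36+0.1+o(1)<1<|x'_{ij}x'_{ji}|,\qquad\zeta\in\Gamma .
\]
So $F$ has winding number zero along $\Gamma$. Hence $X'$ has as many eigenvalues inside $\Gamma$ as $X''$, that is, at most $N-2$. In particular, $\rad(X)\ge\lambda/2$.

The events $\mathcal E_{ij}$ are disjoint, since on each of them $\{i,j\}$ is the only large pair. Therefore
\[
\P\Big(\rad(X)\ge\tfrac12(c_*/\delta)^{1/4}\Big)\ge0.81\binom N2p_T(1-o(1))\ge\frac\delta3
\]
along our sequence of $N$. Since $\delta$ can be arbitrarily small, (iii) fails. \qed

\section{The characteristic polynomial: proof of Theorem~\ref{thm:char}}\label{sec:char}

We follow the scheme of \cite{BCG}, tightness followed by convergence of coefficients. The difference is that we expand in Hermite polynomials instead of powers of $\zeta=b^{-1}+\varrho b$. Assume first that $\E|\xi\xi'|^2<\infty$.

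\medskip\noindent{\it Step 1: An orthogonal expansion.} By a {\it cycle} $\Gamma$ we mean a loop, an edge, or an undirected cycle of length at least three on $\{1,\dots,N\}$. Let $|\Gamma|$ be its number of vertices. Its weight $w_\Gamma$ is $x_{ii}$ for a loop and $x_{ij}x_{ji}-\varrho/N$ for an edge. Otherwise it is the sum, over the two orientations, of the product of the entries along $\Gamma$. Let
\[
S_l:=\sum_{|\Gamma|=l}w_\Gamma,\qquad \Pi_k:=\sum_{\mathcal C}\prod_{\Gamma\in\mathcal C}(-w_\Gamma),
\]
where $\mathcal C$ runs over all families of vertex-disjoint cycles with $k$ vertices in total.

Expand the determinant over permutations and write $x_{ij}x_{ji}=w_\Gamma+\varrho/N$ in each transposition. The terms $\varrho/N$ and $\zeta$ sum up to the matching polynomial of a complete graph, which is a Hermite polynomial. With a standard real Gaussian $g$ we get
\begin{equation}\label{eq:hermite}
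\det(\zeta-X)=\sum_{k=0}^N\Pi_k\,h_{N-k}(\zeta),\qquad h_m(\zeta):=\E\big(\zeta+\ii\sqrt{\varrho/N}\,g\big)^m .
\end{equation}
The products belonging to different families $\mathcal C$ are orthogonal. Let $K\ge2$ be an integer larger than $\E|\xi^0|^2$ and $\E|\xi\xi'|^2$. For $|\Gamma|\ge3$ we have $\E|w_\Gamma|^2\le4N^{-|\Gamma|}$, and such a cycle has two orientations. Counting permutations of $k$ points by their number of cycles, we obtain
\begin{equation}\label{eq:Pi}
\E|\Pi_k|^2\le\binom Nk\frac{K(K+1)\cdots(K+k-1)}{N^k}\le(k+1)^K\nu_k,\qquad \nu_k:=\prod_{j=0}^{k-1}\Big(1-\frac jN\Big).
\end{equation}

\medskip\noindent{\it Step 2: Hermite asymptotics.} Shift $g$ by $\ii\sqrt{N\varrho}\,b$ in \eqref{eq:hermite}. With $w:=\ii\sqrt{\varrho/N}\,bg$ this gives, for fixed $k$,
\begin{equation}\label{eq:PR}
e^{-N\varrho b^2/2}b^Nh_{N-k}(\zeta)=b^k\,\E\big[(1+w)^{N-k}e^{-Nw}\big]\longrightarrow b^k\,\E e^{\varrho b^2g^2/2}=\frac{b^k}{\sqrt{1-\varrho b^2}} .
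\end{equation}
The convergence is locally uniform on $\mathbb D_1$. Indeed, $|1+w|\le e^{\re w+|w|^2/2}$, so the integrand is bounded by $e^{k|g|+|b|^2g^2/2}$.

For a bound that is uniform in $k$ we use the Combes--Thomas argument. Let $V$ be the $N\times N$ weighted shift with $V_{j+1,j}=\sqrt{j/N}$. By the recursion $h_{m+1}=\zeta h_m-\frac mN\varrho h_{m-1}$, the $h_m$ are the leading principal minors of $\zeta-V-\varrho V^*$. By Cramer's rule,
\[
\big[(\zeta-V-\varrho V^*)^{-1}\big]_{N,N-k+1}=\sqrt{\nu_k}\,\frac{h_{N-k}(\zeta)}{h_N(\zeta)},\qquad1\le k\le N .
\]
Fix $a>1$. Conjugation by $\diag(a^j)$ turns $V+\varrho V^*$ into $aV+\varrho a^{-1}V^*$. Since $\|V\|\le1$, the numerical range of this matrix lies in the filled ellipse bounded by $\{\beta^{-1}+\varrho\beta:|\beta|=1/a\}$. For $|b|\le a^{-2}$ the point $\zeta$ stays at a positive distance from this ellipse, so the conjugated resolvent is bounded. Hence
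\[
\sqrt{\nu_k}\,|h_{N-k}(\zeta)/h_N(\zeta)|\le C_a\,a^{-k},\qquad |b|\le a^{-2}.
\]

Together with \eqref{eq:Pi}, and \eqref{eq:PR} for $k=0$, this controls the tail of the expansion of $f_N$. The expected supremum over $|b|\le a^{-2}$ of the terms with $k>k_0$ is at most $C_a\sum_{k>k_0}(k+1)^{K/2}a^{-k}$, uniformly in $N$. By \eqref{eq:PR} it remains to find the joint limit of finitely many $\Pi_k$.

\medskip\noindent{\it Step 3: The coefficients.} Define polynomials $Q_k$ by the Wick exponential
\[
\sum_{k\ge0}Q_k(y)\,b^k=\exp\Big(-\sum_{l\ge1}\big(y_lb^l+\tfrac12\E[Y_l^2]\,b^{2l}\big)\Big).
\]
We claim that $(\Pi_k)_k$ converges to $(Q_k(Y))_k$ in the sense of finite-dimensional distributions.

Regard the three components of $(\xi,\xi',\xi\xi'-\varrho)$, and $\xi^0$, as separate centered inputs. By orthogonality, $\Pi_k$ depends continuously on these inputs in $L^2$, uniformly in $N$. The limiting covariances of the $S_l$ are also continuous in them. So we may assume that the inputs are bounded. Then $w_\Gamma=O(N^{-|\Gamma|/2})$.

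Expand a mixed moment of the $\Pi_k$, the $S_l$ and their conjugates. A term vanishes unless each of its loops and edges occurs in at least two factors. So each of its vertices is covered at least twice. The terms in which some vertex is covered more than twice contribute $O(N^{-1/2})$ in total. In the remaining terms, the two cycles through a given vertex come from different factors and coincide. Thus the limit is given by Wick's rule, without pairings inside a single factor $\Pi_k$.

A cycle can be paired with itself in the same or in the opposite orientation, and there are $(1+o(1))N^l/l$ directed cycles of length $l$. Hence the limiting covariances of the $S_l$ are those of the $Y_l$. It follows that $(S_l)_l$ converges in law to $(Y_l)_l$, and that $\E|\Pi_k-Q_k(S)|^2\to0$. This proves the claim and the first part of the theorem.

\medskip\noindent{\it Step 4: Necessity.} The coefficient of $b^2$ in $f_N$ is $\varrho/2+\sum_{i<j}x_{ii}x_{jj}-S_2$. The middle term is bounded in $L^2$ by (A). The last term is $1/N$ times a sum of $\binom N2$ independent copies of $\xi\xi'-\varrho$. By the converse of the central limit theorem, it is tight only if $\E|\xi\xi'|^2<\infty$. \qed

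\end{document}
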